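\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\had}{had}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\triqed}{\hfill\ensuremath{\vartriangleleft}}

\title{\textbf{Hadwiger's Conjecture up to a factor of $3/2$ for\\
$P_5$-free, fork-free and co-gem-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph $G$ has a complete minor of order at least $\frac23\chi(G)$ whenever it excludes any one of the following as an induced subgraph: the path $P_5$, the fork, the co-gem $P_4\sqcup K_1$, or $P_3\sqcup P_2$. Each of these four classes contains all graphs with independence number 2, and hence the recent counterexamples to Hadwiger's Conjecture. Our constant matches the one for independence number 2. The fork-free case extends a theorem of Chudnovsky and Fradkin on claw-free graphs. For the other three classes we obtain more: the minor has branch sets of size at most 5, and only those of size greater than 1 incur the factor $3/2$.
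\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, and $\had(G)$ for the order of a largest complete minor of $G$. The path on $n$ vertices is $P_n$, and $\sqcup$ denotes disjoint union. A graph is \textit{$H$-free} if it has no induced copy of $H$. The \textit{claw} is $K_{1,3}$, the \textit{fork} is the claw with one edge subdivided once, and the \textit{co-gem} is $P_4\sqcup K_1$.

Hadwiger~\cite{Hadwiger} conjectured that $\chi(G)\le\had(G)$ for every graph $G$. This was recently disproved by OpenAI~\cite{OpenAI}, with arbitrarily large $n$-vertex graphs of independence number 2 that satisfy $\had(G)<26n/75+2/3$. Since $\chi(G)\ge n/2$, these graphs have $\chi(G)\ge(75/52-o(1))\had(G)$. A later construction of Ryan, also with independence number 2, raises the ratio to $3/2-\varepsilon$ for every $\varepsilon>0$.\footnote{We know of Ryan's construction only through~\cite{Thirty}, and have not been able to confirm the value $3/2-\varepsilon$ from the original. None of our proofs uses it. Without it, our theorems and~\cite{OpenAI} place each of the four optimal constants between $75/52>1.44$ and $3/2$.} On the other hand, Norin and Steiner~\cite{NS} proved that $\chi(G)=O(\had(G))$, and the explicit bound $\chi(G)\le30\had(G)$ appears in~\cite{Thirty}. That paper puts forward the best constant as the natural successor to Hadwiger's Conjecture. We study this question for classes defined by one forbidden induced subgraph.

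\begin{problem}\label{prob:main}
Given a graph $H$, find the least $c_H$ such that $\chi(G)\le c_H\had(G)$ for every $H$-free graph $G$.
\end{problem}

\begin{theorem}\label{thm:paths}
If $G$ is $P_5$-free, co-gem-free, or $(P_3\sqcup P_2)$-free, then $\chi(G)\le\frac32\had(G)$.
\end{theorem}

\begin{theorem}\label{thm:fork}
If $G$ is fork-free, then $\chi(G)\le\frac32\had(G)$.
\end{theorem}

Each of the four excluded graphs has a stable set of size 3, so each class contains every graph with independence number 2. Together with Ryan's graphs, the theorems therefore give $c_H=3/2$ in all four cases. Note that Theorem~\ref{thm:paths} covers every proper induced subgraph $H$ of $P_6$.

Let us compare these results with earlier work; see~\cite{CV} for a survey of Hadwiger's Conjecture in hereditary classes. For independence number 2, the factor $3/2$ goes back to the bound $\had(G)\ge n/3$ of Duchet and Meyniel~\cite{DM}, in which induced copies of $P_3$ serve as branch sets (see also~\cite{PST,CS}). Chudnovsky and Fradkin~\cite{CF} obtained this factor for all claw-free graphs. Every claw-free graph is fork-free, so Theorem~\ref{thm:fork} extends their theorem, which we use in its proof. Hadwiger's Conjecture itself holds in some subclasses of our classes. Micu~\cite{Micu} proved it for $(P_2\sqcup P_2)$-free graphs. Carter and Yip~\cite{CY} proved it for co-gem-free graphs that also exclude the complement of the claw, and for fork-free graphs that also exclude the complement of the fork. None of these subclasses contains all graphs with independence number 2.

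Our method comes from the paper of Carter and Yip. They apply the Strong Perfect Graph Theorem to a minimal counterexample, and delete six consecutive vertices of an odd antihole. This costs three colors, and in their class the six vertices form three branch sets that can be added to any complete minor of what remains. We also spend three colors at a time, but ask for only two branch sets in return. Our branch sets need not dominate the graph. Some of the vertices they miss are absorbed into the three color classes, as in Micu's proof (reproduced in~\cite{ST}). The others are handled by choosing the new branch sets only after the smaller minor has been found.

Two disjoint vertex sets \textit{touch} if an edge joins them. A \textit{model} in $G$ is a possibly empty family of non-empty connected vertex sets, its \textit{branch sets}, which are pairwise disjoint and pairwise touch. Thus $\had(G)$ is the largest size of a model. A branch set has \textit{weight} 1 if it is a single vertex, and weight $3/2$ otherwise. Let $\varphi(G)$ be the largest total weight of a model whose branch sets all have size at most 5. Since $\varphi(G)\le\frac32\had(G)$, the next result implies Theorem~\ref{thm:paths}.

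\begin{theorem}\label{thm:strong}
If $G$ is $P_5$-free, co-gem-free, or $(P_3\sqcup P_2)$-free, then $\varphi(G)\ge\chi(G)$.
\end{theorem}

The weights are needed for the induction, where they allow us to replace a module by a clique.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:strong} develops the reductions and uses them to prove Theorem~\ref{thm:strong}. Section~\ref{sec:fork} applies them around a claw to prove Theorem~\ref{thm:fork}. Section~\ref{sec:open} contains an extension and some questions.

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and put
\[
N[X]=X\cup N(X),\qquad Z(X)=V(G)\setminus N[X].
\]
We say that $X$ \textit{dominates} $Y$ if $Y\subseteq N[X]$. A vertex outside $X$ is \textit{complete} to $X$ if it is adjacent to all of $X$, \textit{anticomplete} to $X$ if it is adjacent to none of $X$, and \textit{mixed} on $X$ otherwise. A vertex that is mixed on a connected set is mixed on one of its edges. A \textit{module} is a set on which no vertex is mixed; it is \textit{proper} if it is not $V(G)$.

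Vertices $u,v$ are \textit{twins} if $N[u]=N[v]$. In particular, distinct twins are adjacent. Call a set \textit{thin} if every edge inside it joins twins of $G$. A connected subset of a thin set lies in one twin class, and a module that is a clique is thin. A non-empty connected set $D$ is \textit{good} if $Z(D)$ is thin. Note that $Z(D)$ is always a union of twin classes.

A model \textit{occupies} a set $Q$ if one of its branch sets is contained in $Q$. We repeatedly use the following fact: if a model occupies a set $Q$ of pairwise twins, then every vertex of $Q$ not used by the model has a neighbor in every branch set.

A non-empty set $U\subseteq V(G)$ is \textit{removable} if every model in $G\setminus U$ extends to a model in $G$ by adding subsets of $U$, each of size at most 5, of total weight at least $\chi(G[U])$. In that case
\[
\varphi(G)\ge\varphi(G\setminus U)+\chi(G[U])
\quad\text{and}\quad
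\tfrac32\had(G)\ge\tfrac32\had(G\setminus U)+\chi(G[U]).
\]
By a \textit{minimum counterexample} we mean one with the fewest vertices. Since $\chi(G)\le\chi(G\setminus U)+\chi(G[U])$, a minimum counterexample to Theorem~\ref{thm:fork} or Theorem~\ref{thm:strong} has no removable set. The next three lemmas find removable sets in arbitrary graphs.

\begin{lemma}\label{lem:one}
If $\{x\}$ is good for some vertex $x$, then $G$ has a removable set.
\end{lemma}
\begin{proof}
Let $U$ consist of $x$ and one vertex from each twin class in $Z(\{x\})$. Then $U$ is stable. If a model in $G\setminus U$ occupies one of these classes, add the vertex of $U$ in that class. Otherwise add $\{x\}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $D_1,D_2$ be disjoint good sets, each of size $2$, $3$ or $4$, and let $L_0,L_1,L_2$ partition $X=D_1\cup D_2$ into stable sets. Suppose that for $i=1,2$,
\begin{enumerate}[(i)]
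\item $|Z(D_i)\cap X|\le1$, and
\item $Z(D_i)\subseteq Z(L_i)$; this is automatic when $L_i\subseteq D_i$.
\end{enumerate}
Then $G$ has a removable set.
\end{lemma}
\begin{proof}
Write $Z_i=Z(D_i)$. We enlarge $L_0,L_1,L_2$ in two stages, keeping them disjoint and stable. First consider each twin class $Q$. Put a new vertex of $Q$ into $L_1$ if $Q\subseteq Z_1$, another into $L_2$ if $Q\subseteq Z_2$, and another into $L_0$ if $Q\subseteq Z_1\cap Z_2$, stopping if $Q$ runs out of unused vertices. The sets stay stable because of (ii), because $Z_1$ and $Z_2$ are thin, and because no vertex of $Z_1\cap Z_2$ has a neighbor in $X$. Then add vertices greedily until every vertex outside $U=L_0\cup L_1\cup L_2$ has a neighbor in each of the three sets.

Let $\Mm$ be a model in $G\setminus U$. It suffices to add weight 3. Distinct twin classes in $Z_i$ do not touch, so $\Mm$ occupies at most one of them; call it $Q_i$ if it exists. If $Q_i$ does not exist, then $D_i$ touches every branch set of $\Mm$. If $Q_i$ exists, then it did not run out of vertices, so there is $q_i\in(Q_i\cap L_i)\setminus X$. This vertex has a neighbor in every branch set of $\Mm$.

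If neither class exists, add $D_1$ and $D_2$, which touch by (i). If both exist and $Q_1=Q_2$, add three vertices of $Q_1\cap U$ as singletons. If both exist and are distinct, then $q_1\notin Z_2$ and $q_2\notin Z_1$. So $q_1$ has a neighbor $y_2\in D_2$, and $q_2$ has a neighbor $y_1\in D_1$. Add $\{q_1,y_2\}$ and $\{q_2,y_1\}$, which touch because $q_1q_2$ is an edge.

By symmetry, it remains to treat the case where only $Q_1$ exists. Again $q_1$ has a neighbor in $D_2$. A vertex of $Q_1\setminus U$ has neighbors in $L_0$ and in $L_2$, so its twin $q_1$ has two distinct neighbors $y,y'\in U$. If one of them, say $y$, is outside $D_2$, add $\{q_1,y\}$ and $D_2$. Otherwise, by (i), we may assume that $y'$ has a neighbor in $D_1$. Add $\{q_1,y\}$ and $D_1\cup\{y'\}$. The second set touches every branch set of $\Mm$, since those not touching $D_1$ lie in $Q_1$.
\end{proof}

An \textit{odd hole} is an induced cycle of odd length at least 5, and an \textit{odd antihole} is an odd hole of the complement. By the Strong Perfect Graph Theorem~\cite{SPGT}, a graph $G$ with neither has a clique of size $\chi(G)$. The following lemma is our version of the reduction in~\cite{CY}.

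\begin{lemma}\label{lem:antihole}
If $G$ has no removable set and no clique of size $\chi(G)$, then some induced $P_3$ in $G$ is not good.
\end{lemma}
\begin{proof}
Suppose every induced $P_3$ is good. There is no induced cycle $v_1v_2\dots v_n$ with $n\ge7$, since $v_5,v_6$ would be adjacent non-twins in $Z(\{v_1,v_2,v_3\})$. Hence $G$ contains an odd antihole of length at least 7 or an induced $C_5$. We apply Lemma~\ref{lem:two} in both cases to obtain a contradiction.

In the first case, let $v_1,\dots,v_6$ be consecutive vertices of the antihole, so the only non-adjacent pairs among them are the pairs $v_i,v_{i+1}$. Take the induced paths $D_1=\{v_1,v_4,v_2\}$ and $D_2=\{v_5,v_3,v_6\}$, with $L_0=\{v_3,v_4\}$ and $L_i=D_i\setminus L_0$ for $i=1,2$.

In the second case, let $C=\{v_1,\dots,v_5\}$ induce a cycle in this order. Take $D_1=\{v_1,v_2,v_3\}$. If a vertex $w$ is mixed on $C$, we may choose the labels so that $w$ is adjacent to $v_4$ and not to $v_5$; then take the induced path $D_2=\{w,v_4,v_5\}$. If $C$ is a module, take $D_2=\{v_4,v_5\}$. This set is good because $Z(D_2)=Z(D_1)\cup\{v_2\}$. Either way, use $L_0=\{v_2,v_4\}$ and $L_i=D_i\setminus L_0$ for $i=1,2$.
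\end{proof}

\begin{lemma}\label{lem:module}
Let $\Cc$ be a class closed under taking induced subgraphs and under adding a twin of a vertex. If $G$ is a smallest graph in $\Cc$ with $\varphi(G)<\chi(G)$, then every proper module of $G$ is a clique.
\end{lemma}
\begin{proof}
Suppose $Y$ is a proper module that is not a clique, and let $m=\chi(G[Y])<|Y|$. Form $G'$ by replacing $Y$ with a clique $Y'$ of $m$ vertices, each with neighborhood $N(Y)$ outside $Y'$. Then $G'\in\Cc$. A coloring of $G'$ gives a coloring of $G$ by using the colors of $Y'$ on $Y$. Thus $\varphi(G')\ge\chi(G')\ge\chi(G)$.

Take a model attaining $\varphi(G')$. Its branch sets inside $Y'$ are singletons, since splitting a larger one would increase the weight. Say there are $j$ of these, and the other branch sets use $i$ vertices of $Y'$, so $i+j\le m$. Discard the $j$ singletons and replace the $i$ vertices by distinct vertices of $Y$. Every altered branch set contains a vertex of $N(Y)$. It therefore stays connected and touches every other branch set that meets $Y$, and we obtain a model in $G$.

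If $j=0$, no weight has been lost. If $j\ge1$, then every branch set of the new model meets $N(Y)$. The unused vertices of $Y$ induce a graph of chromatic number at least $m-i\ge j$. By minimality this graph has a model of weight at least $j$ with branch sets of size at most 5, and we add it. In both cases $\varphi(G)\ge\chi(G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix one of the three classes, and let $G$ be a minimum counterexample in it. Then $G$ has no removable set and no clique of size $\chi(G)$. By Lemma~\ref{lem:antihole}, some set $P$ induces $P_3$ and is not good. In particular $G$ contains an induced $P_3\sqcup P_2$, which disposes of that class.

Neither $P_5$ nor the co-gem has two distinct twins, so Lemma~\ref{lem:module} applies to the other two classes. Hence every proper module of $G$ is a clique, and is therefore thin. The next two claims finish the proof.

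\begin{claim}
$G$ contains an induced $P_5$.
\end{claim}
Suppose not. Choose a maximal connected set $A\supseteq P$ that is not good, and put $S=N(A)$ and $B=Z(A)$. By maximality, $B\setminus N(y)$ is thin for every $y\in S$. Consequently,
\begin{equation}\label{eq:good}
\text{every connected set that meets $S$ and dominates $A\cup S$ is good.}
\end{equation}
Some component of $G[B]$ is not thin, and so is not a module. Thus there are $x\in S$ and an edge $bb'$ in $B$ such that $x$ is adjacent to $b$ and not to $b'$. As $b$ and $b'$ are not twins, every vertex of $S$ is adjacent to at least one of them.

Let $T$ be the set of vertices of $S$ that are complete to $A$. A vertex mixed on both $bb'$ and an edge of $A$ would be the middle of an induced $P_5$. So every vertex of $S\setminus T$ is adjacent to both $b$ and $b'$, and in particular $x\in T$. Also $S\ne T$, because $A$ is not a clique and hence not a module.

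In each case below, $D_1$ and $D_2$ are good by~\eqref{eq:good}, and each dominates the other. We check condition (ii) of Lemma~\ref{lem:two}, which then gives a contradiction.

\smallskip
\textit{Case 1: some $y\in T$ is adjacent to $b'$.} Choose non-adjacent $a,a'\in A$, and take
\[
D_1=\{a,x,b\},\quad D_2=\{a',y,b'\},\quad
L_0=\{a,a',b\},\quad L_1=\{x,b'\},\quad L_2=\{y\}.
\]
Both $b'$ and $Z(D_1)$ lie in the thin set $B\setminus N(x)$. A vertex of $Z(D_1)\cap N[b']$ would thus be a twin of $b'$, and so adjacent to $b$, which is impossible. Hence (ii) holds.

\smallskip
From now on $b'$ is anticomplete to $T$, so $b$ is complete to $S$. Take $D_1=\{x,b\}$. Since $Z(D_1)\subseteq B$, condition (ii) holds for $L_1=\{a,b\}$ whenever $a\in A$. By Lemma~\ref{lem:one} and~\eqref{eq:good}, some $z\in S\setminus\{x\}$ is not adjacent to $x$.

\smallskip
\textit{Case 2: $z\in T$.} Choose $s\in S\setminus T$ and a neighbor $a\in A$ of $s$, and take
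\[
D_2=\{z,a,s,b'\},\quad L_0=\{x,z,b'\},\quad L_1=\{a,b\},\quad L_2=\{s\}.
\]

\textit{Case 3: $z\notin T$.} Choose a neighbor $a\in A$ of $z$. Every $a'\in A\setminus N(z)$ is adjacent to $a$, as otherwise $a',x,a,z,b'$ is an induced path. So $\{a,z\}$ dominates $A$. Fix one such $a'$, and take
\[
D_2=\{a',a,z,b'\},\quad L_0=\{x,z\},\quad L_1=\{a,b\},\quad L_2=\{a',b'\}.
\]
In Cases 2 and 3 we have $L_2\subseteq D_2$, so (ii) holds. \triqed

\begin{claim}
$G$ contains an induced co-gem.
\end{claim}
Suppose not, so every induced $P_4$ dominates $V(G)$. Choose a maximal set $W$ that is not thin and induces at least three components. Such a set exists: take the ends of $P$ and two adjacent non-twins in $Z(P)$. Let $A_1,\dots,A_m$ be the components of $G[W]$, and put $S=V(G)\setminus W$.

By maximality, each $s\in S$ is anticomplete to at most one component. Suppose $s$ is mixed on an edge of $A_i$. This edge, $s$, and a neighbor of $s$ in another component $A_j$ induce $P_4$. Hence $s$ is complete to all components other than $A_i$ and $A_j$. Repeating this with a third component in place of $A_j$ shows that $s$ is complete to $A_j$ too. So every vertex of $S$ is complete to all components except at most one. In other words, the sets
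\[
S_i=\{s\in S: s\text{ is not complete to }A_i\}
\]
are pairwise disjoint. In particular, any two vertices from different components dominate $S$.

We may assume that $A_1$ is not thin. Then there are $s_1\in S_1$ and an edge $a_1a_1'$ in $A_1$ with $s_1$ adjacent to $a_1$ and not to $a_1'$. For each $a\in W\setminus A_1$, the set $P(a)=\{a_1',a_1,s_1,a\}$ induces $P_4$ and dominates $V(G)$. Fix $a_3\in A_3$.

In each case below we give a set $U$ as a union of three stable sets, and add weight at least 3 to an arbitrary model $\Mm$ in $G\setminus U$. Then $U$ is removable, a contradiction. Note that $\Mm$ occupies at most one of the sets $A_i$.

\smallskip
\textit{Case 1: a second component, say $A_2$, is not thin.} Choose $s_2,a_2,a_2'$ for $A_2$ in the same way, and let
\[
U=\{a_1,a_2,a_3\}\cup\{s_1,a_1'\}\cup\{s_2,a_2'\}.
\]
By symmetry we may assume that $\Mm$ does not occupy $A_2$. Add $P(a_2')$ and $\{a_2,s_2,a_3\}$; the latter dominates $V(G)\setminus A_2$.

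\smallskip
From now on, each of $A_2,\dots,A_m$ consists of pairwise twins. Fix $a_2\in A_2$. As $A_2\cup A_3$ is not a module, we may assume by symmetry that there is $s_2\in S_2$. This vertex is anticomplete to $A_2$.

\smallskip
\textit{Case 2: some $s_3\in S_3$ is not adjacent to $s_2$.} Let
\[
U=\{a_1,a_2,a_3\}\cup\{s_1,a_1'\}\cup\{s_2,s_3\}.
\]
If $\Mm$ occupies $A_2$, add $P(a_3)$ and $\{a_2,s_3\}$. If it occupies $A_3$, add $P(a_2)$ and $\{a_3,s_2\}$. Otherwise add $\{a_1,s_2,a_3\}$ and $\{a_1',s_3,a_2\}$, which dominate $V(G)\setminus A_2$ and $V(G)\setminus A_3$ respectively.

\smallskip
\textit{Case 3: $s_2$ is complete to $S_3$.} Then $\{s_2,a_3\}$ dominates $V(G)\setminus A_2$. Let
\[
U=\{a_1,a_2,a_3\}\cup\{s_1,a_1'\}\cup\{s_2,a_2'\},
\]
where $a_2'$ is a second vertex of $A_2$, omitted if $|A_2|=1$. If $\Mm$ does not occupy $A_2$, add $P(a_2)$ and $\{s_2,a_3\}$. Otherwise $a_2'$ exists, and we add $P(a_3)$, $\{a_2\}$ and $\{a_2'\}$. \triqed

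\medskip
Thus $G$ lies in none of the three classes, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:fork}}\label{sec:fork}

We reduce Theorem~\ref{thm:fork} to the following result of Chudnovsky and Fradkin.

\begin{theorem}[\cite{CF}]\label{thm:claw}
Every claw-free graph $G$ satisfies $\had(G)\ge\frac23\chi(G)$.
\end{theorem}

The general plan of passing from fork-free to claw-free graphs by way of modules was used by Lozin and Milani\v{c}~\cite{LM} for the maximum weight stable set problem.

Throughout this section, $G$ is a minimum counterexample to Theorem~\ref{thm:fork}, so $G$ has no removable set. We write $(v;x,y;z,z')$ for the fork with edges $vx,vy,vz,zz'$. Theorem~\ref{thm:claw} says nothing about weights, so we need a substitute for Lemma~\ref{lem:module}.

\begin{proposition}\label{prop:forkmodule}
Every proper module of $G$ is a clique.
\end{proposition}
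\begin{proof}
Suppose not. Among the proper modules that are not cliques, choose $Y$ with $m=\chi(G[Y])$ maximum. A vertex of $N(Y)$ mixed on an edge of $Z(Y)$ would form an induced fork with that edge and two non-adjacent vertices of $Y$. So each component of $G[Z(Y)]$ is a module, and is therefore a clique or $m$-colorable.

Let $U$ consist of $Y$, the components that are not cliques, and $\min(m,|Q|)$ vertices from each component $Q$ that is a clique. Then $\chi(G[U])=m$. By minimality, $G\setminus U$ has a model with at least $\frac23(\chi(G)-m)$ branch sets. If all of them meet $N(Y)$, add a model in $G[Y]$ with at least $\frac23m$ branch sets. Otherwise the model occupies a clique component $Q$, and we add the $m$ vertices of $Q\cap U$ as singletons. Either way $\had(G)\ge\frac23\chi(G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fork}]
By Theorem~\ref{thm:claw}, some vertex $c$ is the center of an induced claw. Choose a maximal set $W\subseteq N(c)$ that induces at least three components, and call them $A_1,\dots,A_m$. Put $S=N(W)$ and $R=Z(W)$, so $c\in S$. A vertex of $S$ is \textit{partial} if it is mixed on some $A_i$.

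\begin{claim}\label{claim:structure}
The following hold.
\begin{enumerate}[(a)]
\item $N(c)\subseteq W\cup S$, and each vertex of $S$ is anticomplete to at most one $A_i$.
\item $R$ is thin.
\item If $s$ is partial, then $m=3$ and $s$ is anticomplete to exactly one $A_i$. Moreover, $s$ is adjacent to every vertex that is complete to $W$, and in particular to $c$.
\item If $p\in S\setminus N[c]$ and $a\in W\cap N(p)$, then $K(p,a)=N(c)\setminus(N(p)\cup N[a])$ is a clique.
\end{enumerate}
\end{claim}
For (d), two non-adjacent vertices $u,u'\in K(p,a)$ would give the induced fork $(c;u,u';a,p)$. This also proves (a) for vertices of $S\setminus N[c]$. For vertices of $N(c)\setminus W$, (a) follows from the maximality of $W$.

By (a), every vertex of $S$ has two non-adjacent neighbors in $W$. It is therefore not mixed on an edge of $R$. So the components of $G[R]$ are modules, and (b) follows from Proposition~\ref{prop:forkmodule}.

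Similarly, a vertex $s$ mixed on $A_i$ has neighbors in at most one other component. With (a), this gives the first part of (c). Choose a non-neighbor $a'\in A_i$ of $s$, a neighbor $a$ of $s$ in a second component, and a vertex $a''$ in the third. If $c'$ is complete to $W$ and not adjacent to $s$, then $(c';a',a'';a,s)$ is an induced fork. This proves (c). \triqed

\medskip
If $a$ and $a'$ lie in different sets $A_i$, then by (a) they dominate the vertices of $S$ that are not partial. Hence, by (c), $\{c,a,a'\}$ dominates $V(G)\setminus R$ and is good.

\begin{claim}\label{claim:partial}
No vertex is partial.
\end{claim}
Suppose otherwise, so $m=3$. By Lemma~\ref{lem:one} and (b), there is $p\in S\setminus N[c]$. By (c), $p$ is not partial. We may thus assume that $p$ is complete to $A_1\cup A_2$, and either complete or anticomplete to $A_3$. Below, $a_i$ and $a_i'$ denote vertices of $A_i$, chosen arbitrarily unless specified.

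\smallskip
\textit{Case 1: $p$ is anticomplete to $A_3$, and some $s$ is mixed on $A_3$.} Let $s$ be adjacent to $a_3$ and not to $a_3'$. By (c) and symmetry, $s$ is anticomplete to $A_1$. The clique $K(p,a_1)$ contains $A_3$, so it does not contain $s$. Hence $s$ is adjacent to $p$. Take
\[
D_1=\{c,a_2,a_3'\},\quad D_2=\{a_1,p,s,a_3\},\quad
L_0=\{c,p\},\quad L_1=\{a_1,a_2,a_3\},\quad L_2=\{s,a_3'\}.
\]
Since $a_3\in K(p,a_1)$, the set $D_2$ dominates $N(c)$, and hence $V(G)\setminus R$. Both $Z(D_1)$ and $Z(D_2)$ lie in $R=Z(W)$, so Lemma~\ref{lem:two} applies, a contradiction.

\smallskip
\textit{Case 2: $p$ is complete to $W$, or $A_3$ is a module.} Choose a partial vertex $s$, non-adjacent to $p$ if possible. After relabeling, $s$ is mixed on $A_1$; let it be adjacent to $a_1$ and not to $a_1'$. Take
\[
D_1=\{c,a_1',a_3\},\quad D_2=\{a_2,p,a_1,s\},\quad
L_0=\{c,p\},\quad L_1=\{a_1,a_2,a_3\},\quad L_2=\{s,a_1'\}.
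\]
We show that $D_2$ dominates $S$. This is clear if $p$ is adjacent to every partial vertex. Otherwise $s$ is not adjacent to $p$, so $p$ is anticomplete to $A_3$ by (c). Then $\{s\}\cup A_3\subseteq K(p,a_1')$. Thus $s$ is complete to $A_3$, and by (c) it is anticomplete to $A_2$. Now $s\in K(p,a_2)$, so $D_2$ dominates $N(c)$, and hence $S$.

It follows that $Z(D_2)\subseteq R$ if $p$ is complete to $W$, and $Z(D_2)\subseteq R\cup A_3$ if $A_3$ is a module. In both cases $D_2$ is good. Also $Z(D_2)$ is disjoint from $N[a_1']$, and contains no vertex of $D_1$ except possibly $a_3$. Lemma~\ref{lem:two} again gives a contradiction. \triqed

\medskip
By Claim~\ref{claim:partial}, each $A_i$ is a module, so $W\cup R$ is thin. Therefore every connected set that dominates $S$ is good. For $i=1,2,3$, fix $a_i\in A_i$ and put $S_i=S\setminus N(a_i)$. These sets are pairwise disjoint by (a), and non-empty by Lemma~\ref{lem:one}. Furthermore,
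\begin{equation}\label{eq:clique}
S_3\setminus N(s)\text{ is a clique for every }s\in S\setminus S_3.
\end{equation}
Indeed, $s$ is adjacent to some $a\in\{a_1,a_2\}$, and two non-adjacent vertices $u,u'\in S_3\setminus N(s)$ would give the induced fork $(a;u,u';s,a_3)$.

The set $\{a_3,c\}$ is not good. Otherwise, for any $v\in S_3$, Lemma~\ref{lem:two} would apply to
\[
D_1=\{a_1,v,a_2\},\quad D_2=\{a_3,c\},\quad
L_0=\{a_1,a_2,a_3\},\quad L_1=\{v\},\quad L_2=\{c\}.
\]
We have $Z(\{a_3,c\})=R\cup C$, where $C=S_3\setminus N(c)$ is a clique by~\eqref{eq:clique}. If $N(C)\subseteq W$, then $C$ is a module with no neighbor in $R$, which would make $R\cup C$ thin. So some $u\in C$ has a neighbor $w\in R\cup(S\setminus C)$. Choose $u$ and $w$ with $w\in S$ if possible.

Suppose $w\in R$, and choose $s\in S_1$. By the choice of $w$, the vertex $s$ is not adjacent to $u$. Since $(u;w,a_1;a_2,s)$ is not an induced fork, $s$ is adjacent to $w$. By~\eqref{eq:clique}, the set $\{a_3,s,u\}$ dominates $S$. Hence Lemma~\ref{lem:two} applies to
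\[
D_1=\{a_1,c,a_2\},\quad D_2=\{a_3,s,w,u\},\quad
L_0=\{a_1,a_2,a_3,w\},\quad L_1=\{c\},\quad L_2=\{s,u\},
\]
a contradiction.

So $w\in S\setminus C$, and $w$ is adjacent to $a_3$ or $c$. If $w$ dominates $S_3$, let $v=u$; otherwise choose $v\in S_3\setminus N[w]$. The set $F=\{c,u,w,v\}$ is 2-colorable, with $\{c,u\}$ as one color class. Put
\[
D_1=\{a_1,v,a_2\}\quad\text{and}\quad D_2=(F\setminus\{v\})\cup\{a_3\}.
\]
These sets are disjoint and connected, they touch, and each dominates $S$.

Let $L\supseteq\{a_1,a_2,a_3\}$ contain one vertex from each component of $G[W\cup R]$. Let $L'$ contain a second vertex from each such component that has at least two vertices and does not touch $F$. Then $L$ is stable and $F\cup L'$ is 2-colorable. By minimality, $G\setminus(L\cup L'\cup F)$ has a model $\Mm$ with at least $\frac23\chi(G)-2$ branch sets. We add two more.

If every branch set of $\Mm$ meets $S$, add $D_1$ and $D_2$. Otherwise $\Mm$ occupies a component $Q$ of $G[W\cup R]$, and every branch set lies in $Q$ or meets $S$. Let $q$ be the vertex of $L\cap Q$. If $Q$ does not touch $F$, add $q$ and the vertex of $L'\cap Q$ as singletons. If some $f\in F$ has a neighbor in $Q$, add $\{q\}$ and $\{c,f,a_1,a_2,a_3\}\setminus\{q\}$. The latter set contains $c$, $f$ and two of the vertices $a_i$, so it is connected and dominates $S\cup Q$. In every case $\had(G)\ge\frac23\chi(G)$, the final contradiction.
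\end{proof}

\section{Further results and open problems}\label{sec:open}

Lemma~\ref{lem:module} allows the three classes of Theorem~\ref{thm:strong} to be combined by substitution. Call a graph \textit{prime} if each of its proper modules has at most one vertex.

\begin{proposition}
Suppose that each prime induced subgraph of $G$ is $P_5$-free, co-gem-free, or $(P_3\sqcup P_2)$-free, where the choice may depend on the subgraph. Then $\varphi(G)\ge\chi(G)$.
\end{proposition}
\begin{proof}
These graphs form a class to which Lemma~\ref{lem:module} applies. So in a minimum counterexample $G$, one vertex from each twin class induces a prime graph $G_0$. If $G_0$ is $P_5$-free or co-gem-free, then so is $G$, contrary to Theorem~\ref{thm:strong}. If $G_0$ is $(P_3\sqcup P_2)$-free, then every induced $P_3$ in $G$ is good, contrary to Lemma~\ref{lem:antihole}.
\end{proof}

We end with some questions. Our methods do not determine the best constant for all graphs. The natural next case of Problem~\ref{prob:main} would contain all three parts of Theorem~\ref{thm:paths}.

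\begin{problem}
Does every $P_6$-free graph $G$ satisfy $\chi(G)\le\frac32\had(G)$?
\end{problem}

The same question arises for $K_{1,4}$, the only five-vertex tree that we have not treated. Finally, our proof of Theorem~\ref{thm:fork} gives no bound on the sizes of the branch sets, because it relies on Theorem~\ref{thm:claw}. Long odd cycles are not an obstacle to such a bound, since two touching edges already have weight 3.

\begin{problem}
Does every fork-free graph $G$ satisfy $\varphi(G)\ge\chi(G)$?
\end{problem}

\end{document}
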